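\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand{\un}{\mathds{1}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\supp{\operatorname{supp}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\CA{\mathcal{A}}
\newcommand\CF{\mathcal{F}}
\newcommand\CG{\mathcal{G}}
\newcommand\CI{\mathcal{I}}
\newcommand\CP{\mathcal{P}}
\newcommand\CZ{\mathcal{Z}}
\newcommand\LL{\mathcal{L}}

\begin{document}

\title[Equilibrium states of infinite type]{Equilibrium states of infinite type on right LCM semigroup C$^*$-algebras}
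\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the KMS$_\beta$-states on $C^*(S)$ for an arbitrary right LCM semigroup $S$, the dynamics given by an arbitrary homomorphism $N\colon S\to[1,+\infty)$, and every $\beta$. They correspond to subinvariant families of traces on isotropy groups at points of finite energy. Under a chain condition, which holds if $1$ is isolated in $N(S)$, such a family is a single trace on $C^*(\ker N)$, and if $S$ has a finite Garside family modulo $\ker N$, then subinvariance amounts to finitely many conditions. The reduction to $\ker N$ fails in general: we construct a quasi-lattice ordered monoid with $\ker N=\{e\}$ that has uncountably many extremal KMS$_\beta$-states for every $\beta>0$.
\end{abstract}

\maketitle

\section{Introduction}

A homomorphism $N$ from a right LCM semigroup $S$ into $[1,+\infty)$, called a scale, defines a dynamics $\sigma^N$ on $C^*(S)$. Since the work of Laca and Raeburn on the $ax+b$ semigroup~\cite{LR}, its equilibrium states have been studied for increasingly large classes of pairs $(S,N)$, see~\cite{ABLS,BLRS,BLRSi}. The most general results are due to Neshveyev and Stammeier~\cite{NS}. They associate with $(S,N)$ a quasi-lattice $S/{\sim_N}$ and a $\zeta$-function $\zeta_N$, and prove that in the region of convergence of $\zeta_N$ the KMS$_\beta$-states are parameterized by the tracial states on $C^*(\ker N)$; see also~\cite{LNY}. For the other values of $\beta$ they determine when a KMS$_\beta$-state exists and when it is unique. They leave open the problem of describing the states when $\zeta_N(\beta)=+\infty$ and uniqueness fails.

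Solutions are known in special cases. For generalized scales the states at $\beta=1$ are described in~\cite{BLRS}. For Nica--Toeplitz algebras of product systems, Afsar, Larsen and Neshveyev~\cite{ALN} parameterize the gauge-invariant KMS-states by traces satisfying subinvariance inequalities. This extends~\cite{LN} and is in turn extended to right LCM monoids in~\cite{GLL}. To apply it with coefficient algebra $C^*(\ker N)$ one needs a suitable grading of $S$ by a second monoid, which is not available in general. Laca and Schulz~\cite{LS} solve inequalities of this kind explicitly for $\N^\times\ltimes\Z$.

In this paper we give a classification that requires no assumptions on $S$, $N$ or $\beta$. The starting point is that the fixed points of $v_a^{\phantom{*}}v_b^*$ in the unit space of the groupoid of $S$, viewed as filters, are closed under intersections. So if there is a fixed point, there is a least one, and it turns out that the value of a KMS-state at $v_a^{\phantom{*}}v_b^*$ is read off at this one point. The form of our positivity conditions is modelled on~\cite{ALN}. The least fixed point plays the role that the idempotent power of an element plays in the character theory of finite semigroups, where it is also combined with M\"obius inversion~\cite{Mc,St}.

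\smallskip

The paper is organized as follows. Section~\ref{sec:fixed} sets up the notation and collects the properties of least fixed points.

\smallskip

In Section~\ref{sec:general} we prove the classification, Theorem~\ref{thm:main}. The KMS$_\beta$-states correspond to the $\beta$-subinvariant class functions on the isotropy groups of the filters on which $N$ is bounded. In contrast with the description by measurable fields of traces~\cite{Nes,Nes2}, the parameters are defined pointwise and the correspondence is a homeomorphism for pointwise convergence. We do not use disintegration, and $S$ need not be countable.

\smallskip

In Section~\ref{sec:kernel} we assume that $N$ is unbounded on strictly increasing sequences in $S/{\sim_N}$. This holds whenever $1$ is isolated in $N(S)$, in particular in the setting of the classification in~\cite{NS}. Theorem~\ref{thm:kernel} then identifies, for every $\beta>0$, the KMS$_\beta$-states with the traces $\tau$ on $C^*(\ker N)$ satisfying explicit inequalities. The state is given by a formula with a single term,
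$$
\varphi(v_a^{\phantom{*}}v_b^*)=N(at)^{-\beta}\tau(v_q^{\phantom{*}}v_p^*),\qquad atp=btq,\quad p,q\in\ker N,
$$
where $[t]\in S/{\sim_N}$ is the least solution of $[at]=[bt]$. In the presence of a finite Garside family finitely many of the inequalities suffice, see Proposition~\ref{prop:Garside}. We then treat generalized scales on the whole critical interval, and solve the inequalities for a semigroup with $\ker N=S_\infty$ and $\zeta_N\equiv+\infty$. There the extremal KMS$_\beta$-states correspond to the Thoma characters that have $e^{-\beta}$ among their parameters.

\smallskip

It is natural to expect that $C^*(\ker N)$ always suffices, that is, that the hypothesis of an isolated point in \cite[Lemma~5.5]{NS} and \cite[Proposition~2.2]{BLRSi} is only technical. In Section~\ref{sec:example} we disprove this. Theorem~\ref{thm:example} gives a quasi-lattice ordered monoid with $\ker N=\{e\}$ and uncountably many extremal KMS$_\beta$-states for all $\beta>0$. So the additional isotropy groups in Theorem~\ref{thm:main} are really needed.

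\smallskip

We do not list the extremal solutions of our inequalities in general. Already for generalized scales such a list would include a description of the measures on $\T$ invariant under $z\mapsto z^2$ and $z\mapsto z^3$, see Example~\ref{ex:generalized}.

\section{Least fixed points}\label{sec:fixed}

We use the conventions of~\cite[Sections~2 and~3]{NS}. Thus $S$ is a left cancellative monoid with identity~$e$ in which every set $sS\cap tS$ is empty or of the form $rS$. The algebra $C^*(S)$ is generated by isometries~$v_s$, and $\sigma^N_t(v_s)=N(s)^{it}v_s$. We fix $\beta>0$. Nothing is lost by this, since a nontrivial scale has no KMS$_\beta$-states for $\beta<0$, and the traces are the KMS$_1$-states for the trivial scale.

Let $\CI=\{\lambda_a^{\phantom{1}}\lambda_b^{-1}\mid a,b\in S\}\cup\{0\}$ be the inverse monoid generated by the left translations of $S$. Put $e_r=\lambda_r^{\phantom{1}}\lambda_r^{-1}$ and $1=e_e$. For $x=\lambda_a^{\phantom{1}}\lambda_b^{-1}$ write $v_x=v_a^{\phantom{*}}v_b^*$ and $N(x)=N(a)/N(b)$, and let $v_0=0$. The map $x\mapsto v_x$ is the universal representation of $\CI$ by partial isometries that kills $0$, see~\cite{Nor} or \cite[Section~2]{NS}.

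A \emph{filter} is a nonempty set $\omega\subset S$ such that $st\in\omega$ implies $s\in\omega$, and such that for all $s,t\in\omega$ we have $sS\cap tS=rS$ with $r\in\omega$. The filters form a closed subset $\widehat E$ of $\{0,1\}^S$, which is the spectrum of the C$^*$-algebra generated by the projections $v_s^{\phantom{*}}v_s^*$. The monoid $\CI$ acts on $\widehat E$ by partial homeomorphisms preserving inclusion:
$$
\lambda_s\omega=\{r\mid s\omega\cap rS\ne\emptyset\},\qquad \lambda_s^{-1}\omega=\{t\mid st\in\omega\}\ \ \text{if}\ \ s\in\omega.
$$
The groupoid $\CG(S)$ consists of the germs $[x,\omega]$, with $\omega$ in the domain of $x$, where $[x,\omega]=[y,\omega]$ if and only if $xe_r=ye_r$ for some $r\in\omega$. We denote the isotropy group of $\omega$ by $G_\omega$.

By \cite[Lemma~3.1]{NS} there are no KMS$_\beta$-states unless
\begin{equation}\label{eq:admis}
s(\ker N)\cap tS\ne\emptyset\ \ \text{for all}\ \ s\in S,\ t\in\ker N,
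\end{equation}
where $\ker N=N^{-1}(1)$. \emph{We therefore assume \eqref{eq:admis} throughout.} Write $s\sim_Nt$ if $sp=tq$ for some $p,q\in\ker N$. By \cite[Lemma~3.5]{NS}, the set $L:=S/{\sim_N}$ is partially ordered by letting $[s]\le[t]$ if $t(\ker N)\cap sS\ne\emptyset$. Moreover, $[s]\vee[t]=[r]$ if $sS\cap tS=rS$, while if $sS\cap tS=\emptyset$ there is no common upper bound and we write $[s]\vee[t]=\infty$. The proofs of these facts do not use countability of~$S$.

We will work with the space
$$
\Omega:=\{\omega\in\widehat E\mid \omega(\ker N)\subset\omega\}.
$$
For $s\in S$ and $\xi\in\Omega$ put $Z_s=\{\omega\in\Omega\mid s\in\omega\}$ and $Z_\xi=\{\omega\in\Omega\mid\xi\subset\omega\}$. For a finite set $K\subset\Omega$ put $Z_K=\bigcap_{\xi\in K}Z_\xi$, with $Z_\emptyset=\Omega$. Finally, let
$$
N(\xi):=\sup_{s\in\xi}N(s)\in[1,+\infty].
$$
We say that $\xi$ has \emph{finite energy} if $N(\xi)<+\infty$.

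\begin{lemma}\label{lem:Omega}
The set $\Omega$ is closed, $\CI$-invariant and stable under intersections of nonempty families. Furthermore:
\begin{enumerate}
\item[(i)] $\chi_e:=\ker N$ is the least point of $\Omega$, and $\chi_s:=\lambda_s\chi_e$ is the least point of $Z_s$; the map $[s]\mapsto\chi_s$ is an order isomorphism of $L$ onto the orbit of $\chi_e$;
\item[(ii)] $N(x\xi)=N(x)N(\xi)$ whenever $x\xi$ is defined;
\item[(iii)] if $\mu$ is a regular Borel probability measure on $\widehat E$ with $\mu(\{\omega\mid s\in\omega\})=N(s)^{-\beta}$ for all $s$, then $\mu(\Omega)=1$ and $\mu(Z_\xi)=N(\xi)^{-\beta}$ for all $\xi\in\Omega$.
\end{enumerate}
\end{lemma}

\bp
In the first sentence only the inclusion $\lambda_s\Omega\subset\Omega$ needs an argument. Let $st=ru$ with $t\in\omega\in\Omega$, and let $k\in\ker N$. By~\eqref{eq:admis} we have $uk'=ku'$ for some $k'\in\ker N$ and $u'\in S$. Then $s(tk')=(rk)u'$, so $rk\in\lambda_s\omega$.

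Condition~\eqref{eq:admis} also shows that $\ker N$ is a filter. Part (i) follows, since $\lambda_s\colon\Omega\to Z_s$ is an order isomorphism and $\chi_s=\{r\mid[r]\le[s]\}$. Part (ii) holds because $s\xi$ is cofinal in $\lambda_s\xi$. For~(iii), note that $\widehat E\setminus\Omega$ is the union of the open null sets $\{\omega\mid s\in\omega,\ sk\notin\omega\}$ over $s\in S$ and $k\in\ker N$, and that $Z_\xi$ is the intersection of the directed family of compact sets $Z_s$, $s\in\xi$.
\ep

For a finite set $X\subset\CI$ let $\Fix(X)$ be the set of $\omega\in\Omega$ such that $x\omega$ is defined and equals $\omega$ for all $x\in X$. We omit the braces when $X=\{x\}$.

\begin{lemma}\label{lem:least}
Let $X\subset\CI$ and $K\subset\Omega$ be finite. The set $\Fix(X)\cap Z_K$ is closed. If it is nonempty, then it has a least point $\xi(X,K)$, and
$$
\Fix(X)\cap Z_K=\Fix(X)\cap Z_{\xi(X,K)}.
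$$
\end{lemma}

\bp
A filter $\omega$ is fixed by $\lambda_a^{\phantom{1}}\lambda_b^{-1}$ if and only if
\begin{equation}\label{eq:fixed}
a\in\omega,\ \ \text{and}\ \ at\in\omega\Leftrightarrow bt\in\omega\ \ \text{for all}\ \ t\in S.
\end{equation}
This condition is closed and passes to intersections. So we can take for $\xi(X,K)$ the intersection of all the filters in $\Fix(X)\cap Z_K$.
\ep

\begin{lemma}\label{lem:Mobius}
Let $x\in\CI$ and let $c$ be a function on $\Fix(x)$. On the algebra of sets generated by the sets $Z_\xi$, $\xi\in\Omega$, there is a unique finitely additive function $\nu$ such that $\nu(Z_K)=c(\xi(x,K))$ if $\xi(x,K)$ is defined and $\nu(Z_K)=0$ otherwise. The number $\nu(E)$ depends only on $E\cap\Fix(x)$.
\end{lemma}

\bp
The restrictions to $\Fix(x)$ of the functions $\un_{Z_\eta}$, $\eta\in\Fix(x)$, are linearly independent, as one sees by evaluating a linear relation at a minimal $\eta$ occurring in it. So there is a linear functional on their span that maps $\un_{Z_\eta}|_{\Fix(x)}$ to $c(\eta)$. For $E$ in our algebra, $\un_E$ is a linear combination of functions $\un_{Z_K}$. Hence $\un_E|_{\Fix(x)}$ belongs to this span by Lemma~\ref{lem:least}, and we let $\nu(E)$ be the value of the functional on it.
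\ep

\section{KMS-states of arbitrary type}\label{sec:general}

Call an $\CI$-invariant set $\Lambda\subset\Omega$ of points of finite energy \emph{complete} if, for all finite sets $X\subset\CI$ and $K\subset\Lambda$, it contains $\xi(X,K)$ whenever this point is defined and has finite energy. Taking $X=K=\emptyset$ we see that $\Lambda$ contains the orbit of $\chi_e$. The set of all points of finite energy is complete. There is also a smallest complete set, and it is countable if $S$ is. We fix any complete set~$\Lambda$ and denote by $\CA$ the algebra of subsets of $\Omega$ generated by the sets $Z_\xi$, $\xi\in\Lambda$. It contains all clopen sets.

By a \emph{class function over $\Lambda$} we mean a function $\tau$ on $\bigsqcup_{\xi\in\Lambda}G_\xi$ that equals $1$ on the units and is invariant under conjugation in $\CG(S)$. Given such a $\tau$ and $x\in\CI$, Lemma~\ref{lem:Mobius} provides a finitely additive function $\nu_x$ on $\CA$ such that, for finite $K\subset\Lambda$,
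\begin{equation}\label{eq:nu}
\nu_x(Z_K)=\begin{cases}N(\eta)^{-\beta}\tau([x,\eta]),&\text{if}\ \eta=\xi(x,K)\ \text{is defined and has finite energy},\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
For $r,s\in S$ and $E\in\CA$ we have
\begin{equation}\label{eq:rules}
\nu_{xe_r}(E)=\nu_x(E\cap Z_r)\ \ \text{and}\ \ \nu_{\lambda_s^{\phantom{1}}x\lambda_s^{-1}}(\lambda_sE)=N(s)^{-\beta}\nu_x(E).
\end{equation}
Indeed, it is enough to consider $E=Z_K$, and then these identities follow from $\Fix(xe_r)=\Fix(x)\cap Z_r$ and $\Fix(\lambda_s^{\phantom{1}}x\lambda_s^{-1})=\lambda_s\Fix(x)$. By the first identity, if $h=[x,\xi]\in G_\xi$ and $E\subset Z_\xi$, then $\nu_x(E)$ depends only on $h$ and $E$, so we can denote it by $\nu_h(E)$.

For $\xi\in\Lambda$ and a finite set $F\subset\Lambda$ put $Z_{\xi,F}=Z_\xi\setminus\bigcup_{\eta\in F}Z_\eta$. We say that $\tau$ is \emph{$\beta$-subinvariant} if for all such $\xi$ and $F$ the function
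\begin{equation}\label{eq:subinv}
G_\xi\ni h\mapsto\nu_h(Z_{\xi,F})=\sum_{K\subset F}(-1)^{|K|}\nu_h(Z_{K\cup\{\xi\}})
\end{equation}
is positive definite. By~\eqref{eq:nu} this is a finite linear combination of values of $\tau$. For $F=\emptyset$ the condition says that $\tau$ defines a tracial state on $C^*(G_\xi)$.

\begin{thm}\label{thm:main}
Let $S$ be a right LCM semigroup, $N$ a scale on $S$ satisfying~\eqref{eq:admis}, $\beta>0$, and $\Lambda$ a complete set. Then there is an affine homeomorphism $\tau\mapsto\varphi_\tau$ from the set of $\beta$-subinvariant class functions over $\Lambda$, with the topology of pointwise convergence, onto the set of $\sigma^N$-KMS$_\beta$-states on $C^*(S)$. It is given by
\begin{equation}\label{eq:phi}
\varphi_\tau(v_x)=N(\eta)^{-\beta}\tau([x,\eta])
\end{equation}
if $x\in\CI$ has a fixed point of finite energy and $\eta$ is its least fixed point, and by $\varphi_\tau(v_x)=0$ otherwise. The inverse map is given by
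\begin{equation}\label{eq:tau}
\tau([x,\xi])=N(\xi)^\beta\lim_{r\in\xi}\varphi(v_xv_r^{\phantom{*}}v_r^*),
\end{equation}
where the filter $\xi$ is directed by divisibility.
\end{thm}

\bp
Note that \eqref{eq:phi} says that $\varphi_\tau(v_x)=\nu_x(\Omega)$. We divide the proof into four steps.

\smallskip

\emph{Step 1: from states to class functions.} Let $\varphi$ be a KMS$_\beta$-state. For $x\in\CI$ let $m_x$ be the regular complex measure on $\widehat E$ such that $\int f\,dm_x=\varphi(v_xf)$ for $f\in C(\widehat E)$. Lemma~\ref{lem:Omega}(iii) applies to $\mu:=m_1$. As $C(\widehat E)$ lies in the centralizer of $\varphi$, for clopen sets $U$ we have
$$
m_x(U)=\varphi(\un_Uv_x\un_U).
$$
It follows that $|m_x(U)|\le\mu(U)$ and that the matrices $\big(m_{x_i^{-1}x_j}(U)\big)_{i,j}$ are positive semidefinite. By regularity, both properties extend to Borel sets $U$. Every point that is not fixed by $x$ has a clopen neighbourhood $U$ with $\un_Uv_x\un_U=0$, and the same identity then holds for the clopen subsets of $U$. Hence $m_x$ is concentrated on $\Fix(x)$.

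For $\xi\in\Lambda\cap\Fix(x)$ put $\tau([x,\xi])=N(\xi)^\beta m_x(Z_\xi)$, which is formula~\eqref{eq:tau}. This depends only on the germ, since $m_{xe_r}$ is the restriction of $m_x$ to $Z_r$, and it equals $1$ on the units. By the KMS-condition,
$$
m_{\lambda_s^{\phantom{1}}x\lambda_s^{-1}}(Z_{sr})=\varphi(v_sv_xv_r^{\phantom{*}}v_r^*v_s^*)=N(s)^{-\beta}m_x(Z_r).
$$
Taking the limit over $r\in\xi$, we see that $\tau$ is invariant under conjugation by $[\lambda_s,\xi]$. These germs generate the groupoid, so $\tau$ is a class function.

If $\eta=\xi(x,K)$ is defined, then $m_x(Z_K)=m_x(Z_\eta)$ by Lemma~\ref{lem:least}, and this number is zero if $N(\eta)=+\infty$. If $\xi(x,K)$ is not defined, then $m_x(Z_K)=0$. Therefore $m_x=\nu_x$ on $\CA$. It follows that $\tau$ is $\beta$-subinvariant and $\varphi(v_x)=\nu_x(\Omega)$.

\smallskip

\emph{Step 2: densities.} From now on let $\tau$ be a $\beta$-subinvariant class function. Every set in $\CA$ is a finite disjoint union of \emph{cells} $E=Z_K\setminus\bigcup_{\eta\in F}Z_\eta$, where $K,F\subset\Lambda$ are finite. Given such a cell and a finite set $X\subset\CI$, define a subset $E_X\in\CA$ of $E$ by
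$$
E_X=\begin{cases}Z_{\xi,F},&\text{if}\ \xi=\xi(X,K)\ \text{is defined and has finite energy},\\ \emptyset,&\text{otherwise}.\end{cases}
$$
Then $\nu_x(E)=\nu_x(E_{\{x\}})$. In the first case this holds because the two sets have the same intersection with $\Fix(x)$. In the second case $\nu_x(Z_{K\cup K'})=0$ for all $K'\subset F$.

Taking $x=1$ and evaluating~\eqref{eq:subinv} at the unit, we get $\nu_1\ge0$ on $\CA$. A positive definite function is bounded by its value at the unit, so for every $x$ and every cell $E$,
$$
|\nu_x(E)|=|\nu_x(E_{\{x\}})|\le\nu_1(E_{\{x\}})\le\nu_1(E).
$$
Hence $|\nu_x(E)|\le\nu_1(E)$ for all $E\in\CA$.

The restriction of $\nu_1$ to the clopen sets extends to a regular Borel probability measure $\mu$ on $\Omega$. By Lemma~\ref{lem:Omega}(iii), $\mu$ agrees with $\nu_1$ on the sets $Z_K$, and therefore on $\CA$. So $\nu_x$ defines a contractive functional on a subspace of $L^1(\mu)$. This subspace is dense, since every Borel set can be approximated in measure by clopen sets. We thus get a unique $f_x\in L^\infty(\mu)$ such that
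$$
\nu_x(E)=\int_Ef_x\,d\mu\ \ \text{for all}\ \ E\in\CA.
$$
Since $\nu_x$ vanishes on the clopen sets disjoint from the closed set $\Fix(x)$, we have $f_x=0$ a.e.\ outside $\Fix(x)$. By~\eqref{eq:rules} we also have $f_{xe_r}=f_x\un_{Z_r}$.

\smallskip

\emph{Step 3: positivity.} Let $Y=\{y_1,\dots,y_n\}\subset\CI$. We claim that the matrix $M(\omega)=\big(f_{y_i^{-1}y_j}(\omega)\big)_{i,j}$ is positive semidefinite for a.e.\ $\omega\in\Fix(Y)$.

For a cell $E$ we have $\int_{E_Y}M\,d\mu\ge0$, by~\eqref{eq:subinv} applied to the elements $[y_i,\xi]\in G_\xi$, $\xi=\xi(Y,K)$. Moreover, the set $(E\setminus E_Y)\cap\Fix(Y)$ is null: it is either empty or contained in $Z_\xi$ with $N(\xi)=+\infty$. It follows that every clopen set $U$ has a Borel subset $U'$ such that $\int_{U'}M\,d\mu\ge0$ and $(U\setminus U')\cap\Fix(Y)$ is null. For a Borel set $B\subset\Fix(Y)$ we then have $\mu(B\triangle U')\le\mu(B\triangle U)$, and the right hand side can be made arbitrarily small. Hence $\int_BM\,d\mu\ge0$, which proves the claim.

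Now let $x_1,\dots,x_n\in\CI$ be arbitrary. For $\omega\in\Omega$, consider the indices $i$ such that $x_i\omega$ is defined, and call $i$ and $j$ equivalent if $x_i\omega=x_j\omega$. This happens exactly when $\omega\in\Fix(x_i^{-1}x_j)$. So for a.e.\ $\omega$ the matrix $\big(f_{x_i^{-1}x_j}(\omega)\big)_{i,j}$ is block diagonal, with one block for each equivalence class and zeros elsewhere. Fix an index $k$ in a class and put $y_i=x_k^{-1}x_i$ for $i$ in this class. These elements fix $\omega$, and
$$
y_i^{-1}y_j=x_i^{-1}x_j\,(y_j^{-1}y_j),
$$
where $y_j^{-1}y_j=e_r$ for some $r\in\omega$. The block is therefore equal to $\big(f_{y_i^{-1}y_j}(\omega)\big)_{i,j}$, which is positive semidefinite by the claim. Only finitely many null sets have been discarded here. Integrating, we conclude that the matrix $\big(\nu_{x_i^{-1}x_j}(\Omega)\big)_{i,j}$ is positive semidefinite.

We also have $\nu_1(\Omega)=1$ and $\nu_0=0$. The GNS-construction then gives a representation of $\CI$ by partial isometries that kills $0$, and hence a state $\varphi_\tau$ on $C^*(S)$ such that $\varphi_\tau(v_x)=\nu_x(\Omega)$.

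\smallskip

\emph{Step 4: the KMS-condition and bijectivity.} We have to check that $\varphi_\tau(v_{xy})=N(x)^{-\beta}\varphi_\tau(v_{yx})$ for nonzero $x,y\in\CI$. The map $y\colon\Fix(xy)\to\Fix(yx)$ is an order isomorphism with inverse $x$. If these sets are empty, both sides are zero. Otherwise their least points $\eta$ and $\eta'=y\eta$ satisfy
$$
N(\eta)=N(x)N(\eta')\ \ \text{and}\ \ [yx,\eta']=[y,\eta]\,[xy,\eta]\,[y,\eta]^{-1},
$$
and the required identity follows from~\eqref{eq:phi}.

By~\eqref{eq:rules} we have $\varphi_\tau(v_xv_r^{\phantom{*}}v_r^*)=\nu_x(Z_r)=\int_{Z_r}f_x\,d\mu$. For $\xi\in\Lambda\cap\Fix(x)$, the limit of these numbers over $r\in\xi$ is $\int_{Z_\xi}f_x\,d\mu=\nu_x(Z_\xi)=N(\xi)^{-\beta}\tau([x,\xi])$. So \eqref{eq:tau} recovers $\tau$ from $\varphi_\tau$. Together with Step~1 this shows that $\tau\mapsto\varphi_\tau$ is a bijection. It is affine and continuous by~\eqref{eq:phi}. Its domain is compact, being a closed set of functions bounded by $1$, so it is a homeomorphism.
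\ep

\section{Traces on the kernel of the scale}\label{sec:kernel}

In this section we assume that
\begin{equation}\label{eq:chain}
N\ \text{is unbounded on every infinite strictly increasing sequence in}\ L.
\end{equation}
This is the case if $1$ is isolated in $N(S)$, since $[s]<[t]$ implies $N(t)=N(s)N(u)$ for some $u\notin\ker N$. It is also the case if $\zeta_N(\beta)=\sum_{y\in L}N(y)^{-\beta}$ is finite for some $\beta$.

If $\xi\in\Omega$ has finite energy, then its image in $L$ is directed and, by~\eqref{eq:chain}, has a maximal element~$[s]$. Hence $\xi=\chi_s$. Therefore the orbit of $\chi_e$ is complete, and we take it as $\Lambda$. We identify it with $L$.

Put $G=G_{\chi_e}$. This group consists of the germs $[\lambda_a^{\phantom{1}}\lambda_b^{-1},\chi_e]$ with $a,b\in\ker N$. The formula $\tau([\lambda_a^{\phantom{1}}\lambda_b^{-1},\chi_e])=\tau(v_a^{\phantom{*}}v_b^*)$ identifies the tracial states on $C^*(\ker N)$ with the normalized positive definite class functions on $G$, see \cite[Theorem~4.2 and the proof of Theorem~4.5]{NS}. When $\ker N$ is a group, we simply have $G=\ker N$.

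Since $\chi_e$ is the least point of $\Omega$, the group $G$ acts on the whole of $\Omega$, and it acts on $L$ by order automorphisms preserving $N$. If $g=[x,\chi_e]$ fixes $[s]$, put
$$
g|_s:=[\lambda_s^{-1}x\lambda_s^{\phantom{1}},\chi_e]\in G.
$$
The map $g\mapsto g|_s$ is a homomorphism from the stabilizer of $[s]$ into $G$, and $g\lambda_s=\lambda_s\,g|_s$ on $\Omega$. The conjugacy class of $g|_s$ depends only on $g$ and $y=[s]$, so for a class function $\tau$ we can write $\tau(g|_y)$.

Let $g\in G$ and $y\in L$. If some $g$-fixed element of $L$ dominates $y$, then by Lemma~\ref{lem:least} there is a least such element $y^g$, and we put
$$
(T_y\tau)(g)=N(y^g)^{-\beta}\tau(g|_{y^g}).
$$
Otherwise we put $(T_y\tau)(g)=0$. We also let $T_\infty=0$. For a finite set $F\subset L$ define
$$
M_F\tau=\sum_{K\subset F}(-1)^{|K|}\,T_{\vee K}\tau,\qquad \Omega_F=\Omega\setminus\bigcup_{y\in F}Z_y,
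$$
where $\vee\emptyset=[e]$, so that the term with $K=\emptyset$ is $\tau$.

\begin{thm}\label{thm:kernel}
Let $S$ be a right LCM semigroup and $N$ a scale satisfying~\eqref{eq:admis} and~\eqref{eq:chain}. For every $\beta>0$, restriction to $C^*(\ker N)$ is an affine homeomorphism from the set of $\sigma^N$-KMS$_\beta$-states on $C^*(S)$ onto the set of tracial states $\tau$ such that $M_F\tau$ is positive definite on $G$ for all finite $F\subset L$.

The state $\varphi$ extending $\tau$ is given as follows. If the equation $[at]=[bt]$ has no solutions $[t]\in L$, then $\varphi(v_a^{\phantom{*}}v_b^*)=0$. Otherwise it has a least solution $[t]$, and
\begin{equation}\label{eq:explicit}
\varphi(v_a^{\phantom{*}}v_b^*)=N(at)^{-\beta}\tau(v_q^{\phantom{*}}v_p^*),
\end{equation}
where $p,q\in\ker N$ are such that $atp=btq$.
\end{thm}

\bp
A class function over the orbit of $\chi_e$ is the same as a normalized class function $\tau$ on $G$. By definition, $\nu_g(\Omega_F)=(M_F\tau)(g)$, so the conditions in the theorem are the conditions~\eqref{eq:subinv} for $\xi=\chi_e$. Every set $Z_{\chi_s,F}$ has the form $\lambda_s\Omega_{F'}$. By~\eqref{eq:rules} the conditions for $\xi=\chi_s$ are thus carried to those for $\xi=\chi_e$ by the isomorphism $G_{\chi_s}\cong G$. So Theorem~\ref{thm:main} applies.

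The fixed points of finite energy of $\lambda_a^{\phantom{1}}\lambda_b^{-1}$ are the points $\chi_{bt}$ with $[at]=[bt]$. If $atp=btq$, then
$$
\lambda_{bt}^{-1}(\lambda_a^{\phantom{1}}\lambda_b^{-1})\lambda_{bt}^{\phantom{1}}e_p=\lambda_{bt}^{-1}\lambda_{atp}^{\phantom{1}}\lambda_p^{-1}=\lambda_q^{\phantom{1}}\lambda_p^{-1}.
$$
Hence \eqref{eq:phi} becomes~\eqref{eq:explicit}. For $a,b\in\ker N$ the least fixed point is $\chi_e$, so $\varphi$ extends $\tau$.
\ep

\begin{remark}
Suppose that $\zeta_N(\beta)<+\infty$. Then the states of \cite[Theorem~4.5]{NS} have restrictions
$$
\tau(g)=\zeta_N(\beta)^{-1}\sum_{y\in L:\,gy=y}N(y)^{-\beta}\tau_0(g|_y),
$$
where $\tau_0$ is an arbitrary tracial state. The function $M_F\tau$ is given by the same sum restricted to $y\in\Omega_F$. So $\tau_0=\zeta_N(\beta)\lim_FM_F\tau$, with $F$ increasing to $L\setminus\{[e]\}$.
\end{remark}

The function $M_F\tau$ takes a simpler form on the group $G_F=\{g\in G\mid gF=F\}$. A point fixed by $g\in G_F$ that dominates $y\in F$ dominates the whole $g$-orbit of $y$. So on $\Fix(g)$ we have $\un_{\Omega_F}=\prod_O(1-\un_{Z_O})$, where $O$ runs over the $g$-orbits in $F$. By Lemma~\ref{lem:Mobius} this gives
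\begin{equation}\label{eq:Koszul}
(M_F\tau)(g)=\sum_{K\subset F:\ gK=K,\ \vee K\ne\infty}(-1)^{c(g,K)}N(\vee K)^{-\beta}\tau(g|_{\vee K})\ \ \text{for}\ \ g\in G_F,
\end{equation}
where $c(g,K)$ is the number of $g$-orbits in $K$. Often only these functions need to be considered.

\begin{lemma}\label{lem:partitions}
Let $\CF$ be a family of finite antichains in $L$. Assume that every clopen subset of~$\Omega$ is a union of members of a finite $G$-invariant partition of $\Omega$ into sets of the form $\lambda_s\Omega_F$, with $s\in S$ and $F\in\CF$. Then a tracial state $\tau$ on $C^*(\ker N)$ extends to a KMS$_\beta$-state if and only if the function~\eqref{eq:Koszul} is positive definite on $G_F$ for all $F\in\CF$.
\end{lemma}

\bp
Necessity is clear. For sufficiency it is enough to show that $g\mapsto\nu_g(E)$ is positive definite on $G$ for every nonempty member $E=\lambda_s\Omega_F$ of such a partition. Let $H\subset G$ be the stabilizer of $E$. If $g\notin H$, then $E\cap gE=\emptyset$, so $E\cap\Fix(g)=\emptyset$ and $\nu_g(E)=0$. If $g\in H$, then $g$ fixes the least point $\chi_s$ of $E$, and $g|_s$ preserves $\Omega_F$. Since $F$ is the set of minimal elements of $L\setminus\Omega_F$, we get $g|_s\in G_F$. By~\eqref{eq:rules} we have $\nu_g(E)=N(s)^{-\beta}(M_F\tau)(g|_s)$. Our function is therefore the extension by zero of a positive definite function on $H$.
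\ep

The next result gives a class of pairs $(S,N)$ for which finitely many conditions suffice, as asked for in \cite[Remark~3.9]{NS}. For product systems, reductions of this kind are proved in \cite[Section~9]{ALN} and in~\cite{GLL}. The partitions we use come from the greedy normal form of Garside theory.

\begin{proposition}\label{prop:Garside}
Let $N$ be a scale satisfying~\eqref{eq:admis}, and let $D\subset L$ be a finite set containing~$[e]$. Assume that its preimage $\tilde D\subset S$ generates $S$ and is closed under right LCMs and right divisors, that is,
$$
s,t\in\tilde D,\ sS\cap tS=rS\ \Rightarrow\ r\in\tilde D,\qquad\qquad st\in\tilde D\ \Rightarrow\ t\in\tilde D.
$$
Then~\eqref{eq:chain} holds, and the KMS$_\beta$-states correspond to the tracial states $\tau$ on $C^*(\ker N)$ such that \eqref{eq:Koszul} is positive definite on $G_F$ for all antichains $F\subset D$.
\end{proposition}

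\bp
The monoid $N(S)$ is finitely generated, so $1$ is isolated in it. Let $\CZ_n$ consist of $\emptyset$ and the sets $Z_t$, where $t$ is a product of $n$ elements of $\tilde D$. Then $\CZ_n\subset\CZ_{n+1}$. We first show that
\begin{equation}\label{eq:preimage}
\lambda_s^{-1}(\CZ_n)\subset\CZ_n\ \ \text{for all}\ \ s\in S.
\end{equation}
For $n=1$ this holds by assumption if $s\in\tilde D$, and hence for all $s$. Let $t=t_1t'$ with $t_1\in\tilde D$ and $Z_{t'}\in\CZ_n$. If $sS\cap t_1S=\emptyset$, then $\lambda_s^{-1}(Z_t)=\emptyset$. Otherwise let $su=t_1s'$ be a right LCM. Then $u\in\tilde D$ by the case $n=1$, and $\lambda_s^{-1}(Z_t)=\lambda_u^{\phantom{1}}\lambda_{s'}^{-1}(Z_{t'})\in\CZ_{n+1}$ by induction. Taking $n=1$ and $s\in\ker N$ in~\eqref{eq:preimage}, we also see that the finite set $D$ is $G$-invariant.

For every $\omega\in\Omega$ there is a largest $d\in D$ such that $\omega\in Z_d$. Let $\Omega^d$ be the set of points for which it equals $d$, and let $\CP_1$ be the partition $\{\Omega^d\}_{d\in D}$. By~\eqref{eq:preimage} we have $\Omega^{[s]}=\lambda_s\Omega_F$ for an antichain $F\subset D$, and $\Omega_F$ is a union of members of $\CP_1$. Define
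$$
\CP_{n+1}=\{\lambda_sE\mid s\in\tilde D,\ E\in\CP_n,\ \lambda_sE\subset\Omega^{[s]}\}.
$$
If $g[s]=[s']$, then $g\lambda_s=\lambda_{s'}g'$ on $\Omega$ for some $g'\in G$. It follows by induction that the choice of a representative $s$ of a class in $D$ is irrelevant here, and that $\CP_n$ is a finite $G$-invariant partition that refines $\CP_1$ and consists of sets $\lambda_s\Omega_F$, with $s\in S$ and $F\subset D$ an antichain.

By Lemma~\ref{lem:partitions} it remains to show that every set in $\CZ_n$ is a union of members of $\CP_n$. This is clear for $n=1$. Take $\lambda_sE\in\CP_{n+1}$ and $t=t_1t'$ as above. If $[t_1]\not\le[s]$, then $\lambda_sE$ is disjoint from $Z_t$. Otherwise we may choose the representative $s$ of the form $t_1u$. Then $\lambda_s^{-1}(Z_t)=\lambda_u^{-1}(Z_{t'})$ belongs to $\CZ_n$, so by induction it either contains $E$ or is disjoint from it.
\ep

By~\cite{DDH}, every finitely generated Artin--Tits monoid $A_M^+$ has a finite generating subset closed under right LCMs and right divisors. The smallest such subset is invariant under all automorphisms. So the proposition applies, at every $\beta>0$, to the semigroups $A_M^+\rtimes G$ of \cite[Example~4.7]{NS}.

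\begin{example}\label{ex:generalized}
Let $N$ be a generalized scale. We use the following facts, for which see \cite[Example~5.7]{NS}. The monoid $N(S)\subset\N$ is free abelian on its irreducible elements. For $n\in N(S)$ the set $L_n=\{y\in L\mid N(y)=n\}$ has $n$ elements, no two of which have a common upper bound, and every element of $L$ has a common upper bound with one of them. If $y\vee z\ne\infty$, then $N(y\vee z)$ is the least common multiple of $N(y)$ and $N(z)$ in $N(S)$. It follows that if $m$ divides $N(y)$ in $N(S)$, then $y$ dominates an element of $L_m$.

For a finite set $J$ of irreducible elements put $n_J=\prod_{p\in J}p$ and $F_J=\bigcup_{p\in J}L_p$. Then $F_J$ is a $G$-invariant antichain. Fix $n\in N(S)$. The sets $Z_y$ with $N(y)$ dividing $n$ in $N(S)$ generate a finite $G$-invariant partition. Its members are the nonempty sets $\lambda_s\Omega_{F_J}$, where $N(s)$ divides $n$ and $J$ is the set of irreducible divisors of $n/N(s)$. So Lemma~\ref{lem:partitions} applies to the family $\{F_J\}_J$. We also have
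$$
\un_{\Omega_{F_J}}=\prod_{p\in J}\Big(1-\sum_{y\in L_p}\un_{Z_y}\Big)=\sum_{J'\subset J}(-1)^{|J'|}\sum_{y\in L_{n_{J'}}}\un_{Z_y},
$$
and $(T_y\tau)(g)=0$ unless $gy=y$. Put $(\LL_n\tau)(g)=\sum_{y\in L_n:\,gy=y}\tau(g|_y)$. We conclude that, for every $\beta>0$, the KMS$_\beta$-states correspond to the tracial states $\tau$ on $C^*(\ker N)$ such that
$$
\sum_{J'\subset J}(-1)^{|J'|}\,n_{J'}^{-\beta}\,\LL_{n_{J'}}\tau\ \ \text{is positive definite for all}\ \ J.
$$
This includes the interval $1<\beta\le\beta_c$, where $\beta_c$ is the abscissa of convergence of $\zeta_N$, on which \cite{BLRS,NS} construct states and decide uniqueness but do not give a classification.

For instance, let $P$ be the product of the free monoids on two and three generators, with $N(u_1,u_2)=2^{|u_1|}3^{|u_2|}$. Let $S=P\times\Z$, with product $(u,k)(u',k')=(uu',N(u')k+k')$ and scale $N(u,k)=N(u)$. This is a generalized scale, $G=\Z$ and $(\LL_n\tau)(k)=n\tau(nk)$. A positive definite function that vanishes at the unit is zero. Hence the KMS$_1$-states correspond to the probability measures on $\T$ invariant under $z\mapsto z^2$ and $z\mapsto z^3$.
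\hfill$\diamondsuit$
\end{example}

\begin{example}
Let $S$ be the monoid of injective maps $s\colon\N\to\N$ such that $s(n)=n+k(s)$ for all large $n$, where $k(s)=|\N\setminus s(\N)|$. Put $N(s)=e^{k(s)}$ and $q=e^{-\beta}$. We have $t\in sS$ if and only if $t(\N)\subset s(\N)$. So $S$ is a right LCM semigroup, $G=\ker N$ is the group $S_\infty$ of finitary permutations, and $[s]\mapsto\N\setminus s(\N)$ identifies $L$ with the lattice of finite subsets of $\N$. In particular, $\zeta_N\equiv+\infty$.

Let $\Theta$ be the compact space of pairs $\theta=(a,b)$ of nonincreasing sequences of nonnegative numbers with $\sum_i(a_i+b_i)\le1$. Consider the probability measures
$$
m_\theta=\sum_ia_i\delta_{a_i}+\sum_ib_i\delta_{-b_i}+\Big(1-\sum_i(a_i+b_i)\Big)\delta_0
$$
on $[-1,1]$. The functions $p_k(\theta)=\int t^{k-1}dm_\theta(t)$, $k\ge1$, are continuous and separate the points of~$\Theta$. By Thoma's theorem~\cite{Th}, the extremal traces on $S_\infty$ are the functions $\tau_\theta(g)=\prod_cp_{|c|}(\theta)$, where $c$ runs over the cycles of $g$. Every tracial state is $\tau=\int\tau_\theta\,d\rho(\theta)$ for a unique probability measure~$\rho$.

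We claim that \emph{$\tau$ extends to a KMS$_\beta$-state if and only if $\rho$ is concentrated on
$$
\Theta_q=\{(a,b)\in\Theta\mid a_i=q\ \text{for some}\ i\}.
$$}
The extremal KMS$_\beta$-states are thus parameterized by $\Theta_q$. A distinguished Thoma parameter also appears in the description by Vershik and Nikitin of the characters of the infinite symmetric inverse semigroup~\cite{VN}.

The set $y^g$ is the union of the cycles of $g$ that meet $y$, so
$$
(T_y\tau_\theta)(g)=\prod_{c\cap y\ne\emptyset}q^{|c|}\prod_{c\cap y=\emptyset}p_{|c|}(\theta).
$$
Let $\theta\in\Theta_q$. Deleting one parameter $a_i=q$ and dividing the others by $1-q$, we get $\theta'\in\Theta$ with $p_k(\theta)=q^k+(1-q)^kp_k(\theta')$. For $R\subset\N$ define a positive definite function $\psi_R$ on $S_\infty$ as follows. If $gR\ne R$, then $\psi_R(g)=0$. If $gR=R$, then $\psi_R(g)$ is the value of $\tau_{\theta'}$ at the permutation that equals $g$ outside $R$ and the identity on $R$. Let $R$ be random, containing each point independently with probability $q$. Computing cycle by cycle we get $T_y\tau_\theta=\mathbb E(\un_{y\subset R}\,\psi_R)$. Hence
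$$
M_F\tau_\theta=\mathbb E\Big(\prod_{y\in F}(1-\un_{y\subset R})\,\psi_R\Big)
$$
is positive definite. This proves one implication.

Conversely, assume that $\psi=\tau-T_{\{1\}}\tau$ is positive definite. We use averaged transpositions, as in the approach of Olshanski and Okounkov to Thoma's theorem~\cite{Ok}. In the group algebra, let $O_n$ be the average of the transpositions $(1\ j)$, $2\le j\le n$, and let $C_{k,n}$ be the average of the $k$-cycles supported in $\{2,\dots,n\}$. These are commuting self-adjoint elements. When a fixed monomial in them is expanded, the proportion of terms in which two factors move a common point other than $1$ tends to zero. A product of $j$ distinct transpositions $(1\ i)$ is a $(j+1)$-cycle. Therefore
$$
\lim_{n\to\infty}\psi\Big(O_n^j\prod_kC_{k,n}^{l_k}\Big)=\int(p_{j+1}-q^{j+1})\prod_kp_k^{l_k}\,d\rho=\int t^j\prod_kp_k(\theta)^{l_k}\,d\kappa(\theta,t),
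$$
where $\kappa$ is the signed measure $d\rho(\theta)\,d(m_\theta-q\delta_q)(t)$ on $\Theta\times[-1,1]$. So $\kappa$ is nonnegative on the squares of real polynomials in $t,p_2,p_3,\dots$, and by the Stone--Weierstrass theorem $\kappa\ge0$. Hence $m_\theta(\{q\})\ge q$ for $\rho$-a.e.\ $\theta$, that is, $\rho(\Theta_q)=1$.
\hfill$\diamondsuit$
\end{example}

\section{Non-uniqueness for scales with trivial kernel}\label{sec:example}

If $\ker N=\{e\}$ and~\eqref{eq:chain} holds, then by Theorem~\ref{thm:kernel} there is at most one KMS$_\beta$-state. Our goal in this section is to show that this fails without~\eqref{eq:chain}.

\begin{thm}\label{thm:example}
There are a countable free group $\Gamma$, a submonoid $P\subset\Gamma$ with $P\cap P^{-1}=\{e\}$, and a scale $N$ on $P$ with the following properties:
\begin{enumerate}
\item[(i)] any two elements of $\Gamma$ have a least upper bound for the order $\gamma\le\delta\Leftrightarrow\gamma^{-1}\delta\in P$; in particular, $(\Gamma,P)$ is quasi-lattice ordered and $P$ is a right LCM semigroup;
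\item[(ii)] $N(s)>1$ for all $s\in P\setminus\{e\}$;
\item[(iii)] for every $\beta>0$ there are uncountably many extremal $\sigma^N$-KMS$_\beta$-states on $C^*(P)$.
\end{enumerate}
\end{thm}

The plan is to realize the order as inclusion of the translates $\gamma A$ of a subset $A$ of a weighted $\Gamma$-set, in such a way that one generator $g$ moves only a set of finite weight. We adjoin the least upper bounds one at a time as new free generators.

Let $\Gamma_n$ be the free group on $g,t_1,\dots,t_n$. Suppose that elements $w_i\in\Gamma_{i-1}$ have been chosen for $1\le i\le n$. An \emph{$n$-model} is a countable $\Gamma_n$-set $Y$ with an infinite subset $A$ with infinite complement such that $\gamma A\triangle A$ is finite for all $\gamma\in\Gamma_n$, and
\begin{equation}\label{eq:model}
|gA\setminus A|=|A\setminus gA|,\qquad t_iA=A\cup w_iA\ \ \text{for}\ \ 1\le i\le n.
\end{equation}
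Whatever $w_{n+1}$ is, every $n$-model extends to an $(n+1)$-model with the same $Y$ and $A$, since we can let $t_{n+1}$ act by any permutation that maps $A$ onto $A\cup w_{n+1}A$.

Call $w\in\Gamma_n$ \emph{resolved at stage $n$} if there is $u\in\Gamma_n$ such that $uA=A\cup wA$ in all $n$-models. It then remains resolved at all later stages. Fix an enumeration of the free group on $g,t_1,t_2,\dots$, and let $w_{n+1}$ be the first element of $\Gamma_n$ that is not resolved at stage $n$. If there is none, we stop. Let $\Gamma$ be the union of the groups $\Gamma_n$ obtained in this way. Since $w_{n+1}$ is resolved at stage $n+1$, every element of $\Gamma$ is resolved at some stage. By a \emph{model} we mean a $\Gamma$-set with a subset that is an $n$-model for all $n$ under consideration. Every $n$-model extends to a model.

For a finite set $W\subset\Gamma_n$ write $WA=\bigcup_{\delta\in W}\delta A$.

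\begin{lemma}\label{lem:free}
For every $\gamma\in\Gamma_n\setminus\{e\}$ and every nonempty finite set $W\subset\Gamma_n$ there is an $n$-model in which $\gamma WA\ne WA$.
\end{lemma}

\bp
For $n=0$ take $Y=\Z\times\{0,1\}$, $g(k,i)=(k+1,i)$ and $A=\{(k,0)\mid k\le0\}\cup\{(k,1)\mid k>0\}$. The set $WA$ meets $\Z\times\{0\}$ in a half-line, so no nontrivial power of $g$ preserves it.

Assume the lemma holds for $H=\Gamma_n$, and put $t=t_{n+1}$, $w=w_{n+1}$. Given an $n$-model $(Y,A)$, put $A_+=A$ and $A_-=A\cup wA$. Write $\delta\in\Gamma_{n+1}$ as a reduced word $uh$, where $h\in H$ and $u$ is empty or ends in $t^{\pm1}$. Define
$$
f(\delta)=\begin{cases}h^{-1}A_+,&\text{if}\ u\ \text{is empty or ends in}\ t,\\ h^{-1}A_-,&\text{if}\ u\ \text{ends in}\ t^{-1}.\end{cases}
$$
Consider the induced $\Gamma_{n+1}$-set $Y'=\Gamma_{n+1}\times_HY$, in which $[\delta h,y]=[\delta,hy]$, and its subset $A'=\{[\delta,y]\mid y\in f(\delta)\}$. Then $\gamma A'=\{[\delta,y]\mid y\in f(\gamma^{-1}\delta)\}$. If $\delta\notin H$ and $\gamma\in H\cup\{t\}$, then $f(\gamma^{-1}\delta)=f(\delta)$. So for such $\gamma$ the sets $\gamma A'$ and $A'$ agree outside the copy $\{[e,y]\mid y\in Y\}$ of $Y$. On this copy $hA'$ is $f(h^{-1})=hA$ for $h\in H$, and $tA'$ is $f(t^{-1})=A\cup wA$. Therefore $(Y',A')$ is an $(n+1)$-model.

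Suppose that for some $\gamma\in\Gamma_{n+1}\setminus\{e\}$ and some $W\subset\Gamma_{n+1}$ we have $\gamma WA'=WA'$ in all these models. Put $f_W(\delta)=\bigcup_{\delta'\in W}f(\delta'^{-1}\delta)$. Then $f_W(\gamma^m)=f_W(e)$ for all $m\in\Z$. After conjugating~$\gamma$ and translating $W$, we may assume that one of the following two cases occurs.

In the first case $\gamma\in H$. By the definition of $f$ we have $f_W(e)=W_0A$ for a nonempty finite set $W_0\subset H$ that does not depend on the model. Since $f_W(\gamma^{-1})=\gamma f_W(e)$, we get $\gamma W_0A=W_0A$ in all $n$-models, contrary to the induction hypothesis.

In the second case $\gamma$ is a cyclically reduced word that begins with $ht^{\varepsilon}$ and ends with $t^{\varepsilon'}$, where $h\in H$ and $\varepsilon,\varepsilon'$ are signs. (The two letters may be one and the same.) If $\varepsilon'=-\varepsilon$, then $h\ne e$. For large $m$, multiplication on the left by elements of $W^{-1}$ does not affect the last letter $t^{\pm1}$ of $\gamma^{\pm m}$ or what follows it. Hence
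$$
A_{\varepsilon'}=f_W(\gamma^m)=f_W(\gamma^{-m})=hA_{-\varepsilon}
$$
in all $n$-models. If $\varepsilon'=\varepsilon$, this says that $w$ is resolved at stage $n$, which is false. If $\varepsilon'=-\varepsilon$, it says that $h\ne e$ preserves $A$ in all $n$-models or preserves $A\cup wA$ in all $n$-models, contrary to the induction hypothesis.
\ep

Write $\gamma\le\delta$ if $\gamma A\subset\delta A$ in all models. This is a left-invariant preorder on $\Gamma$, and it is a partial order by Lemma~\ref{lem:free} with $W=\{e\}$. Since $\gamma^{-1}\delta$ is resolved at some stage, there is an element $\gamma\vee\delta$ such that
\begin{equation}\label{eq:join}
(\gamma\vee\delta)A=\gamma A\cup\delta A\ \ \text{in all models}.
\end{equation}
It is the least upper bound of $\gamma$ and $\delta$. So $P=\{\gamma\mid e\le\gamma\}$ has property (i) of the theorem.

\begin{lemma}\label{lem:finitary}
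For every $s\in P\setminus\{e\}$ there is a model in which $sA\ne A$ and the set $\supp g$ of points moved by $g$ is finite.
\end{lemma}

\bp
Choose $n$ such that $s\in\Gamma_n$, and an $n$-model with $sA\ne A$. Let $r\ge1$ bound the word lengths of $s,w_1,\dots,w_n$. In the Schreier graph of $Y$, let $\partial$ be the finite set of endpoints of the edges between $A$ and its complement. Let $V$ be the set of points within distance $r$ of $\partial$, and put $V'=V\cup g^{-1}V$.

Every point that $g$ moves into or out of $A$ lies in $V'$. By the first condition in~\eqref{eq:model}, the finite sets $V'\cap A$ and $gV'\cap A$ thus have the same size. We can therefore choose a bijection $gV'\setminus V'\to V'\setminus gV'$ that preserves membership in $A$. Let $g'$ be the permutation that equals $g$ on~$V'$, this bijection on $gV'\setminus V'$, and the identity elsewhere. Define a new action of $\Gamma_n$ by replacing $g$ with $g'$.

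The two actions have the same edges between $A$ and its complement, and all generators and their inverses act in the same way on $V$. Consider the paths for the two actions that start at a given point and are labelled by a given word of length at most $r$. If one of them meets $\partial$, then it stays in~$V$ and the two paths coincide. Otherwise neither path crosses between $A$ and its complement. It follows that the sets $\gamma A$, for $\gamma$ of length at most $r$, are the same for both actions. So the new action is an $n$-model with $sA\ne A$, and we extend it to a model.
\ep

\bp[Proof of Theorem~\ref{thm:example}]
Enumerate $P\setminus\{e\}$, and let $(Y_k,A_k)$ be a model provided by Lemma~\ref{lem:finitary} for the $k$th element. Put $Y=\bigsqcup_kY_k$ and $A=\bigsqcup_kA_k$. Let $m$ be the $\Gamma$-invariant measure on $Y$ that gives mass $c_k>0$ to every point of $Y_k$. As $P$ is countable, we can choose the numbers $c_k$ so small that
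$$
m(\supp g)<+\infty\ \ \text{and}\ \ m(sA\setminus A)<+\infty\ \ \text{for all}\ \ s\in P.
$$
Define $N(s)=\exp m(sA\setminus A)$. Since $stA\setminus A$ is the disjoint union of $s(tA\setminus A)$ and $sA\setminus A$, this is a scale. It has property (ii) by the choice of the models.

Fix $\beta>0$. Let $R$ be a random subset of $Y\setminus A$ that contains each point $y$ independently with probability $1-e^{-\beta m(\{y\})}$. By~\eqref{eq:join}, the set
$$
\omega_R=\{s\in P\mid sA\cap R=\emptyset\}
$$
is a filter. Its distribution $\mu$ satisfies $\mu(Z_s)=N(s)^{-\beta}$. By \cite[Theorem~5.4 and~(5.1)]{NS}, applied to the scale $N^\beta$, any such measure gives rise to a KMS$_\beta$-state $\varphi''$ with $\varphi''(v_x)=\mu(\Fix(x))$ for all $x\in\CI$.

Put $a=e\vee g$ and $b=g^{-1}a=g^{-1}\vee e$. Assume that $R\cap\supp g=\emptyset$. Then $a\in\omega_R$, because $aA\setminus A\subset\supp g$. Since $gR=R$, we also have $atA\cap R=g(btA\cap R)$ for all $t\in P$. By~\eqref{eq:fixed} the filter~$\omega_R$ is fixed by $\lambda_a^{\phantom{1}}\lambda_b^{-1}$. Hence
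$$
\varphi''(v_a^{\phantom{*}}v_b^*)\ge e^{-\beta m(\supp g)}>0.
$$

Let $d\colon\Gamma\to\Z$ be the homomorphism with $d(g)=1$ and $d(t_i)=0$. The formula $\alpha_z(v_s)=z^{d(s)}v_s$ defines an action of $\T$ on $C^*(P)$ that commutes with $\sigma^N$. As $\alpha_z(v_a^{\phantom{*}}v_b^*)=zv_a^{\phantom{*}}v_b^*$, the state $\varphi''$ is not $\alpha$-invariant. By the Krein--Milman theorem, some extremal KMS$_\beta$-state is not $\alpha$-invariant either. Its orbit is homeomorphic to a circle and consists of extremal KMS$_\beta$-states. This proves (iii).
\ep

In this example $G$ is trivial, so by Theorem~\ref{thm:main} the orbit of $\chi_e$ is not complete. The states $\varphi''\circ\alpha_z$ agree on $C^*(\ker N)$, and even on $C(\widehat E)$. They are distinguished by the isotropy group of the least fixed point of $\lambda_a^{\phantom{1}}\lambda_b^{-1}$, which is a filter of finite energy outside this orbit.

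\end{document}
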